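\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-Hermitian Wishart ensembles via a generating function]{Scaling limits of non-Hermitian Wishart ensembles\\ via the Laguerre generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

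\begin{abstract}
The complex and symplectic non-Hermitian Wishart ensembles interpolate between products of two Ginibre matrices and the Laguerre ensembles. Byun and Noda found second-order differential equations for their correlation kernels, and used them to determine the bulk and edge scaling limits at strong and weak non-Hermiticity. We give a short proof of all these results. The differential equations are telescoping sums. For the scaling limits, we treat the generating function of the Laguerre polynomials as a characteristic function. One local limit theorem then covers three of the four regimes in both symmetry classes, and the fourth follows from L\'evy's continuity theorem and the differential equation. No Plancherel--Rotach asymptotics, potential theory or Ward identities are used.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-Hermitian Wishart matrices}

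Let $\mathrm P$ and $\mathrm Q$ be independent, suitably normalised $N\times(N+\nu)$ Ginibre matrices with complex or quaternion entries, and let $\tau\in[0,1)$. The non-Hermitian Wishart matrix is
\[
X=\big(\sqrt{1+\tau}\,\mathrm P+\sqrt{1-\tau}\,\mathrm Q\big)\big(\sqrt{1+\tau}\,\mathrm P-\sqrt{1-\tau}\,\mathrm Q\big)^*.
\]
To treat the two symmetry classes together, we put $m=1$ in the complex case, $m=2$ in the symplectic case, and
\[
M:=mN,\qquad \alpha:=m\nu,\qquad
\omega(z):=|z|^\alpha K_\alpha\Big(\frac{2M|z|}{1-\tau^2}\Big)\exp\Big(\frac{2\tau M\re z}{1-\tau^2}\Big),
\]
where $K_\alpha$ is the modified Bessel function of the second kind. By \cite{Os04,Ak05}, the joint eigenvalue densities with respect to $dA=d^2z/\pi$ are proportional to
\[
\prod_{j<l}|z_j-z_l|^2\prod_{j=1}^N\omega(z_j)
\qquad\text{and}\qquad
\prod_{j<l}|z_j-z_l|^2|z_j-\bar z_l|^2\prod_{j=1}^N|z_j-\bar z_j|^2\omega(z_j),
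\]
respectively. We take these densities as the definition of the ensembles for any fixed real $\alpha>-1$. Their $k$-point correlation functions with respect to $dA$ are denoted by $\bfR^{\rm c}_{N,k}$ and $\bfR^{\rm s}_{N,k}$.

For large $N$ the eigenvalues fill the droplet
\[
S:=\Big\{x+iy:\Big(\frac{x-2\tau}{1+\tau^2}\Big)^2+\Big(\frac{y}{1-\tau^2}\Big)^2\le1\Big\}
\quad\text{with density}\quad \delta(p):=\frac1{2(1-\tau^2)|p|},
\]
see \cite{ABK21}. This fact only motivates the following rescaling, and is not used in the proofs. Let $p\in S\setminus\{0\}$ and $\delta=\delta(p)$. Let $\mathbf n$ be the outward unit normal if $p\in\partial S$ (the \emph{edge case}), and $\mathbf n=1$ otherwise (the \emph{bulk case}). For either ensemble, set
\[
R_{N,k}(z_1,\dots,z_k):=\frac1{(N\delta)^k}\,\bfR_{N,k}\Big(p+\frac{\mathbf n z_1}{\sqrt{N\delta}},\dots,p+\frac{\mathbf n z_k}{\sqrt{N\delta}}\Big).
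\]
For the symplectic ensemble, $p$ is always taken to be real.

One speaks of \emph{strong} non-Hermiticity when $\tau$ is fixed, and of \emph{weak} non-Hermiticity when $\tau\uparrow1$ at a critical rate. The limits at the singular point $p=0$ were found in \cite{Os04,Ak05,AEP22} and are not discussed here. Away from the origin, the earlier work is as follows.
\begin{itemize}
\item Akemann and Bender \cite{AB10} treated the \textbf{edge} of the \textbf{complex} ensemble at \textbf{weak} non-Hermiticity, in the Dirac picture, by steepest descent for a double contour integral.
\item Ameur and Byun \cite{AB23} treated the \textbf{bulk} of the \textbf{complex} ensemble at \textbf{weak} non-Hermiticity, for integer $\nu$, using Ward's equation.
\item Byun and Noda \cite{BN24} treated \textbf{all} bulk and edge regimes of \textbf{both} ensembles. They derive differential equations for the kernels and then pass to the limit regime by regime. This uses the exponential, oscillatory and Airy asymptotics of the Laguerre polynomials, the equilibrium measure, and a classification of translation invariant limits from \cite{AB23}.
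\item Atacan, Ayg\"un and Lee \cite{AAL26} recently extended the method of differential equations to products of induced symplectic Ginibre matrices. Their setting meets ours at $\tau=0$.
\end{itemize}

\subsection{Main results}

The four theorems below are Theorems 1.1--1.4 of \cite{BN24}. Our contribution is their proof. Let $L_n^{(\alpha)}$ be the Laguerre polynomials, and put
\[
\cD_\alpha:=(1-\tau^2)\big(z\partial_z^2+(\alpha+1)\partial_z\big)+2\tau z\partial_z+\tau(\alpha+1)-z.
\]
The expression $\tau^nL_n^{(\alpha)}(z/\tau)$ is a polynomial in $\tau$, and is read as such at $\tau=0$.

\begin{thm}[\textbf{Differential equations for the kernels}]\label{T1}
Let $\tau\in[0,1]$, $\nu\in\R$ and $N\ge1$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} The kernel
\[
\cK_N^{(\nu)}(z,w):=\sum_{n=0}^{N-1}\frac{n!\,\tau^{2n}}{\Gamma(n+\nu+1)}L_n^{(\nu)}\big(\tfrac z\tau\big)L_n^{(\nu)}\big(\tfrac w\tau\big)
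\]
satisfies
\begin{multline*}
\big[(1-\tau^2)\cD_\nu+z-w\big]\cK_N^{(\nu)}(z,w)\\
=\frac{N!\,\tau^{2N-1}}{\Gamma(N+\nu)}\Big[L_{N-1}^{(\nu)}\big(\tfrac z\tau\big)L_N^{(\nu)}\big(\tfrac w\tau\big)-\tau^2L_N^{(\nu)}\big(\tfrac z\tau\big)L_{N-1}^{(\nu)}\big(\tfrac w\tau\big)\Big].
\end{multline*}
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} Let $\kappa_N(z,w):=\mathcal G_N(z,w)-\mathcal G_N(w,z)$, where
\[
\mathcal G_N(z,w):=-\frac{\sqrt\pi}{2^{2\nu+1}}\sum_{0\le j\le k<N}\frac{k!\,\tau^{2k+1}}{\Gamma(k+\nu+\frac32)}\frac{(2j-1)!!\,\tau^{2j}}{2^j\Gamma(j+\nu+1)}L_{2k+1}^{(2\nu)}\big(\tfrac z\tau\big)L_{2j}^{(2\nu)}\big(\tfrac w\tau\big).
\]
Then
\begin{multline*}
\cD_{2\nu}\,\kappa_N(z,w)=\cK_{2N}^{(2\nu)}(z,w)\\
-\frac{\sqrt\pi\,N!\,\tau^{2N}}{2^{2\nu}\Gamma(N+\nu+\frac12)}L_{2N}^{(2\nu)}\big(\tfrac z\tau\big)\sum_{j=0}^{N-1}\frac{(2j-1)!!\,\tau^{2j}}{2^j\Gamma(j+\nu+1)}L_{2j}^{(2\nu)}\big(\tfrac w\tau\big).
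\end{multline*}
\end{itemize}
\end{thm}

In \cite{BN24}, the identity in (i) is written after division by $1-\tau^2$.

We turn to the scaling limits, where $\nu>-1$ for the complex ensemble and $\nu>-1/2$ for the symplectic one. For an antisymmetric function $F$, write
\[
\Pf[F](z_1,\dots,z_k):=\Pf\begin{bmatrix}F(z_j,z_l)&F(z_j,\bar z_l)\\F(\bar z_j,z_l)&F(\bar z_j,\bar z_l)\end{bmatrix}_{j,l=1}^k.
\]
We say that the complex ensemble has \emph{limiting kernel} $K$, or that the symplectic ensemble has \emph{limiting pre-kernel} $\kappa$, if
\[
R^{\rm c}_{N,k}\to\det[K(z_j,z_l)]_{j,l=1}^k,\quad\text{respectively}\quad
R^{\rm s}_{N,k}\to\prod_{j=1}^k(\bar z_j-z_j)e^{-2|z_j|^2}\,\Pf[\kappa](z_1,\dots,z_k),
\]
as $N\to\infty$, for every $k$ and uniformly on compact subsets of $\C^k$. Let $W(f,g):=fg'-gf'$.

\begin{thm}[\textbf{Bulk and edge limits at strong non-Hermiticity}]\label{T2}
Fix $\tau\in[0,1)$ and $p\in S\setminus\{0\}$.
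\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} The limiting kernel is $K_{\rm b}(z,w):=e^{z\bar w-|z|^2/2-|w|^2/2}$ in the bulk case, and $\frac12\erfc\big(\frac{z+\bar w}{\sqrt2}\big)K_{\rm b}(z,w)$ in the edge case.
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} The limiting pre-kernel is $\sqrt\pi\,e^{z^2+w^2}\erf(z-w)$ in the bulk case. In the edge case it is
\[
\sqrt\pi\,e^{z^2+w^2}\int_{-\infty}^0W(f_w,f_z)(u)\,du,\qquad f_z(u):=\tfrac12\erfc\big(\sqrt2(z-u)\big).
\]
\end{itemize}
\end{thm}

\begin{thm}[\textbf{Bulk limits at weak non-Hermiticity}]\label{T3}
Let $\tau=1-c^2/N$ with $c>0$, let $p\in(0,4)$, and put $J:=(-c\sqrt{4-p},\,c\sqrt{4-p})$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} The limiting kernel is
\[
K_{\rm b}(z,w)\,\frac1{\sqrt{2\pi}}\int_Je^{\frac12(z-\bar w-it)^2}\,dt.
\]
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} The limiting pre-kernel is
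\[
\frac1{\sqrt\pi}\,e^{z^2+w^2}\int_Je^{-u^2}\sin\big(2u(z-w)\big)\frac{du}u.
\]
\end{itemize}
\end{thm}

Here $c\sqrt{4-p}=2\pi c\sqrt p\,\sigma_{\rm MP}(p)$, where $\sigma_{\rm MP}$ is the Marchenko--Pastur density on $[0,4]$.

\begin{thm}[\textbf{Edge limits at weak non-Hermiticity}]\label{T4}
Let $\tau=1-c^2/(2N)^{1/3}$ with $c>0$, and let $p=(1+\tau)^2$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Complex ensemble)}} The limiting kernel is
\begin{multline*}
2c^2\sqrt{2\pi}\,e^{-(\im z)^2-(\im w)^2}\int_{-\infty}^0e^{\frac{c^3}{\sqrt2}(z+\bar w-2u)+\frac{c^6}6}\\
\times\Ai\Big(\sqrt2c(z-u)+\frac{c^4}4\Big)\Ai\Big(\sqrt2c(\bar w-u)+\frac{c^4}4\Big)\,du.
\end{multline*}
\item[(ii)] \textbf{\textup{(Symplectic ensemble)}} With $\tilde c=2^{1/6}c$, the limiting pre-kernel is
\[
\sqrt\pi\,e^{z^2+w^2}\int_{-\infty}^0W(f_{w,\tilde c},f_{z,\tilde c})(u)\,du,
\]
where $f_{z,c}(u):=2c\int_0^ue^{c^3(z-t)+c^6/12}\Ai\big(2c(z-t)+\frac{c^4}4\big)\,dt$.
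\end{itemize}
\end{thm}

The idea of the proof is to let the degree $n$ vary while the point $p$ stays fixed. After division by their generating function, the polynomials at a point near $p$ form a complex sequence $(\psi_n)$ of total mass one, which is a Poisson distribution when $\tau=0$. Its characteristic function is elementary and has a Gaussian bound on the whole unit circle. In Theorems~\ref{T2} and~\ref{T4}, the sequence obeys a local limit theorem with a Gaussian or an Airy profile, and the kernels are Riemann sums. In particular, the Wronskian is just the limit of the double sum over $j\le k$. Theorem~\ref{T1} is needed only for Theorem~\ref{T3}~(ii).

Several ingredients have precedents. Riemann sums were used for the elliptic Ginibre ensembles in \cite{Kan02,AP14}, and at the edge of normal matrix models in \cite{HW21}. The Wronskian form comes from \cite{ABK22,BES23}. The latter paper notes that the errors in such Riemann sums are hard to control, which is what Proposition~\ref{P:LLT} does here. Generating functions also underlie the steepest descent analyses in \cite{Be10,AB10,ADM23}. We prove the local limit theorem by the classical Fourier method \cite[Chapter XV]{Fe71}, and our use of L\'evy's theorem is close in spirit to the convergence of spectral projections in \cite{Bo16}. Differential equations for kernels go back to \cite{Kan02,Ak05,LR16}, and the way we use one follows \cite{BES23,BN24}. Tridiagonal operators are behind the skew-orthogonal polynomials of \cite{AFNV00,AEP22}.

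The only input from random matrix theory is the finite-$N$ formula recalled in Proposition~\ref{P:finite}. We do not track rates of convergence, which are not part of the theorems.

\subsection*{Organisation of the paper}
Section~\ref{S2} expresses the correlation functions through $(\psi_n)$ and proves the local limit theorem. Theorem~\ref{T1} is proved in Section~\ref{S3}, Theorem~\ref{T2} in Section~\ref{S4}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Planar (skew)-orthogonal Laguerre polynomials}

Put $P_{-1}:=0$ and, for $n\ge0$,
\[
P_n(z):=(-\tau)^nL_n^{(\alpha)}\big(\tfrac z\tau\big),\qquad
a_n:=\frac{n!}{\Gamma(n+\alpha+1)},\qquad
d_n:=\frac{\Gamma(\frac{n+1}2)}{2^{(\alpha+1)/2}\,\Gamma(\frac{n+\alpha}2+1)}.
\]
Since $(2j-1)!!\,2^{-j}\sqrt\pi=\Gamma(j+\frac12)$, the kernels of Theorem~\ref{T1} are
\begin{equation}\label{kernels}
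\begin{split}
\cK_M^{(\alpha)}(z,w)&=\sum_{n<M}a_nP_n(z)P_n(w),\\
\kappa_N(z,w)&=\sum_{j\le k<N}d_{2k+1}d_{2j}\big[P_{2k+1}(z)P_{2j}(w)-P_{2j}(z)P_{2k+1}(w)\big],
\end{split}
\end{equation}
with $\alpha=2\nu$ in the second line. For $\alpha>-1$, the numbers $a_n$ and $d_n$ are positive, and Stirling's formula gives
\begin{equation}\label{stirling}
a_n\sim n^{-\alpha},\qquad d_n\sim n^{-(\alpha+1)/2}\qquad(n\to\infty).
\end{equation}

The $P_n(Mz)$ are orthogonal for the weight $\omega$ \cite{Os04,Ak05}, and the skew-orthogonal polynomials are given in \cite{Ak05} and \cite[Example A.3]{AEP22}. With the Pfaffian formula of \cite{Kan02}, these results read as follows.

\begin{prop}[\textbf{Finite-$N$ correlation functions} \cite{Os04,Ak05,AEP22}]\label{P:finite}
For $\tau\in[0,1)$ and $\alpha>-1$,
\begin{align*}
\bfR^{\rm c}_{N,k}(z_1,\dots,z_k)&=\prod_{j=1}^k\frac{2M^{\alpha+2}}{1-\tau^2}\,\omega(z_j)\;\det\big[\cK_M^{(\alpha)}(Mz_j,M\bar z_l)\big]_{j,l=1}^k,\\
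\bfR^{\rm s}_{N,k}(z_1,\dots,z_k)&=\prod_{j=1}^k\frac{M^{\alpha+3}}{(1-\tau^2)^2}(\bar z_j-z_j)\,\omega(z_j)\;\Pf[\kappa_N](Mz_1,\dots,Mz_k).
\end{align*}
\end{prop}

\subsection{The generating function}

The generating function of the Laguerre polynomials \cite[Section 18.12]{NIST} takes the form
\[
G(z,t):=\sum_{n\ge0}P_n(z)t^n=(1+\tau t)^{-\alpha-1}\exp\Big(\frac{zt}{1+\tau t}\Big),\qquad\tau|t|<1.
\]
The ellipse $\partial S$ is the image of the unit circle under $t\mapsto t^{-1}+2\tau+\tau^2t$, and it surrounds the origin. Hence $p\in S\setminus\{0\}$ can be written uniquely as
\[
p=\lambda\,\frac{(1+\tau t_0)^2}{t_0},\qquad|t_0|=1,\quad0<\lambda\le1.
\]
The edge case is $\lambda=1$. If $p$ is real, then $t_0=p/|p|$. Define
\begin{gather*}
\rho:=\frac{\tau t_0}{1+\tau t_0},\qquad\beta:=1-2\rho=\frac{1-\tau t_0}{1+\tau t_0},\qquad b:=\re\beta=\frac{1-\tau^2}{|1+\tau t_0|^2},\\
n_0:=\lambda M,\qquad\Lambda:=\sqrt{2bn_0},\qquad\eps:=\frac\Lambda{n_0}=\sqrt{\frac{2(1-\tau^2)}{M|p|}}=\frac1{|p|\sqrt{M\delta}}.
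\end{gather*}
The sizes of these parameters are listed in Table~\ref{Tab}, where $\hat c:=m^{1/6}c$.

\begin{table}[h]
{\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Regime&$\lambda$&$t_0,\ \rho,\ \beta$&$\Lambda$\\ \hline
Strong&fixed&fixed&$\Lambda\asymp M^{1/2}$\\ \hline
Weak edge&$1$&$t_0=1,\ \rho\to\frac12,\ \beta=b$&$\Lambda^3\sim\hat c^{\,3}M/\sqrt2$\\ \hline
Weak bulk&$\to p/4$&$t_0=1,\ \rho\to\frac12,\ \beta=b$&$\Lambda\to\ell:=\frac c2\sqrt{mp}$\\ \hline
\end{tabular}}
\smallskip
\caption{The parameters as $N\to\infty$.}\label{Tab}
\end{table}

In every regime, $\rho$ is bounded, $n_0\asymp M$, and $1/C\le\Lambda\le C\sqrt M$. Here and below, $N$ is large, and $C$ denotes a positive constant independent of $N$ that may change from line to line. All estimates and limits are uniform for $\xi,\eta$ in compact subsets of $\C$. To prove such a limit, we may let $\xi$ and $\eta$ run through convergent sequences, since all the limiting functions are continuous. We do so without changing the notation.

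For $z=p(1+\eps\xi)$, define
\begin{equation}\label{psi}
\psi_n(\xi):=\frac{t_0^nP_n(Mz)}{G(Mz,t_0)},\qquad
\chi_\xi(t):=\sum_{n\ge0}\psi_n(\xi)t^n=\frac{G(Mz,t_0t)}{G(Mz,t_0)}.
\end{equation}

\begin{lem}\label{L:chi}
Let $h=h(t):=(t-1)/(1+\rho(t-1))$. Then
\begin{equation}\label{chi}
\chi_\xi(t)=(1-\rho h)^{\alpha+1}e^{(n_0+\Lambda\xi)h}.
\end{equation}
For $t=e^{i\theta}$ with $|\theta|\le\pi$, we have $|h|\ge|\theta|/C$ and
\begin{equation}\label{gauss}
|\chi_\xi(t)|\le Ce^{-|\Lambda h|^2/8}.
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{chi} follows from
\[
\frac{1+\tau t_0}{1+\tau t_0t}=\frac1{1+\rho(t-1)}=1-\rho h,\qquad
\frac{t_0t}{1+\tau t_0t}-\frac{t_0}{1+\tau t_0}=\frac\lambda p\,h.
\]
On the unit circle, $|h|\ge|t-1|/(1+2|\rho|)$. Moreover $1/h=\rho+1/(t-1)$ has real part $-b/2$, so that $n_0\re h=-|\Lambda h|^2/4$. As $\alpha+1>0$ and $\Lambda\ge1/C$, we get
\[
|\chi_\xi|\le(1+C|\Lambda h|)^{\alpha+1}\exp\big(|\xi|\,|\Lambda h|-|\Lambda h|^2/4\big),
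\]
which gives \eqref{gauss}.
\end{proof}

The normalised versions of \eqref{kernels} are
\begin{align*}
\Sigma^{\rm c}(\xi,\eta)&:=\Lambda n_0^\alpha\sum_{n<M}a_n\psi_n(\xi)\overline{\psi_n(\eta)},\\
\Sigma^{\rm s}(\xi,\eta)&:=n_0^{\alpha+1}\sum_{j\le k<N}d_{2k+1}d_{2j}\big[\psi_{2k+1}(\xi)\psi_{2j}(\eta)-\psi_{2j}(\xi)\psi_{2k+1}(\eta)\big].
\end{align*}
By \eqref{stirling}, the weights in these sums satisfy
\begin{equation}\label{weights}
n_0^\alpha a_n+n_0^{(\alpha+1)/2}d_n\le
\begin{cases}C&\text{if }n_0/2\le n\le M,\\ CM^C&\text{if }0\le n<n_0/2.\end{cases}
\end{equation}

\begin{lem}\label{L:red}
Let $\xi_j:=\sqrt m\,\mathbf n\,z_j|p|/p$. In every regime,
\begin{align*}
R^{\rm c}_{N,k}(z_1,\dots,z_k)&=(1+o(1))\prod_{j=1}^ke^{-2(\im\xi_j)^2}\;\det\big[\sqrt{2\pi}\,\Sigma^{\rm c}(\xi_j,\xi_l)\big]_{j,l=1}^k,\\
R^{\rm s}_{N,k}(z_1,\dots,z_k)&=(1+o(1))\prod_{j=1}^k(\bar\xi_j-\xi_j)e^{-2(\im\xi_j)^2}\;\Pf\big[2\sqrt{2\pi}\,\Sigma^{\rm s}\big](\xi_1,\dots,\xi_k).
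\end{align*}
\end{lem}

\begin{proof}
We have $p+\mathbf nz_j/\sqrt{N\delta}=p(1+\eps\xi_j)$. Let $z=p(1+\eps\xi)$. The argument of $K_\alpha$ in $\omega(z)$ is $4\eps^{-2}|1+\eps\xi|$, and $K_\alpha(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$ as $x\to+\infty$. Also
\[
\tau+\frac{(1-\tau^2)t_0}{1+\tau t_0}=\frac{t_0+\tau}{1+\tau t_0}=\frac{|p|}p,\qquad|1+\tau t_0|^2=\frac{|p|}\lambda.
\]
Therefore
\[
\omega(z)|G(Mz,t_0)|^2\sim\sqrt{\frac\pi8}\,\frac{\eps\lambda^{\alpha+1}}{|p|}\exp\Big(-\frac4{\eps^2}\big[\,|1+\eps\xi|-\re(1+\eps\xi)\big]\Big).
\]
The exponent equals $-2(\im\xi)^2+O(\eps)$. Thus
\begin{equation}\label{prefactor}
\frac1{M\delta}\,\frac{2M^{\alpha+2}}{1-\tau^2}\,\omega(z)|G(Mz,t_0)|^2\sim\sqrt{2\pi}\,\Lambda n_0^\alpha\,e^{-2(\im\xi)^2}.
\end{equation}
Now insert \eqref{psi} into Proposition~\ref{P:finite}, and take the factors $G$ and $\overline G$ out of the rows and columns. In the complex case, each point contributes the left-hand side of \eqref{prefactor} divided by $\Lambda n_0^\alpha$, and the first formula follows.

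In the symplectic case, $t_0=\pm1$, and the degrees $2k+1$ and $2j$ produce one extra factor $t_0$ per point. Since $N=M/2$ and $t_0(\bar z-z)=\eps|p|(\bar\xi-\xi)$, each point contributes the left-hand side of \eqref{prefactor} times
\[
\frac M{1-\tau^2}\,\frac{\eps|p|(\bar\xi-\xi)}{n_0^{\alpha+1}}=\frac{2(\bar\xi-\xi)}{\Lambda n_0^\alpha}.\qedhere
\]
\end{proof}

In the symplectic case, $\xi_j=\sqrt2z_j$ unless $p$ is a negative bulk point. Since $-4(\im z)^2=z^2+\bar z^2-2|z|^2$, Lemma~\ref{L:red} then shows that the limiting pre-kernel is
\begin{equation}\label{prekernel}
\kappa(z,w)=4\sqrt\pi\,e^{z^2+w^2}\lim_{N\to\infty}\Sigma^{\rm s}(\sqrt2z,\sqrt2w),
\end{equation}
provided that this limit exists locally uniformly.

\subsection{A local limit theorem}

In this subsection we are at strong non-Hermiticity or at the weak edge, so that $\Lambda\to\infty$ and $\beta/b$ does not depend on $N$. By Table~\ref{Tab}, the limit $\gamma:=\lim\rho(1-\rho)n_0/\Lambda^3$ equals $0$ in the first case and $(\sqrt2\,\hat c)^{-3}$ in the second. Put
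\[
g(x):=\frac1{2\pi}\int_\R\exp\Big(ixs-\frac\beta{4b}s^2+\frac{i\gamma}3s^3\Big)\,ds,\qquad x\in\C.
\]
Explicitly,
\begin{equation}\label{g}
g(x)=\begin{cases}
\sqrt{b/(\pi\beta)}\;e^{-bx^2/\beta}&\text{at strong non-Hermiticity},\\[3pt]
\sqrt2\,\hat c\;e^{\hat c^3x/\sqrt2+\hat c^6/12}\Ai\big(\sqrt2\,\hat cx+\hat c^4/4\big)&\text{at the weak edge}.
\end{cases}
\end{equation}
For the second line, substitute $s=\sqrt2\,\hat c\,(r-i\hat c^2/2)$ and use that $\Ai(x)=\frac1{2\pi}\int e^{i(r^3/3+xr)}\,dr$ along any horizontal line in the upper half-plane.

\begin{prop}[\textbf{Local limit theorem}]\label{P:LLT}
Let $u_n:=(n-n_0)/\Lambda$. Then
\[
\sup_{n\ge0}\big|\Lambda\psi_n(\xi)-g(\xi-u_n)\big|\to0,
\]
and $|\Lambda\psi_n(\xi)|\le C_r(1+|u_n|)^{-r}$ for all $n\ge0$ and every $r\in\mathbb N$.
\end{prop}

\begin{proof}
Put $H(s):=\Lambda h(e^{is/\Lambda})$ and $F(s):=\chi_\xi(e^{is/\Lambda})e^{-in_0s/\Lambda}$. Then
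\begin{equation}\label{inversion}
\Lambda\psi_n(\xi)=\frac1{2\pi}\int_{-\pi\Lambda}^{\pi\Lambda}F(s)e^{-iu_ns}\,ds.
\end{equation}
The map $h$ satisfies $t\,\frac{dh}{dt}=(1-\rho h)(1+(1-\rho)h)$. With \eqref{chi}, this gives
\begin{align*}
H'&=i\Big(1+\frac\beta\Lambda H-\frac{\rho(1-\rho)}{\Lambda^2}H^2\Big),\\
\frac{F'}F&=\xi H'+\frac{i\beta}{2b}H-\frac{i\rho(1-\rho)n_0}{\Lambda^3}H^2-\frac{i(\alpha+1)\rho}\Lambda\Big(1+\frac{1-\rho}\Lambda H\Big).
\end{align*}
Both right-hand sides are polynomials in $H$ with bounded coefficients. By induction, so is $F^{(r)}/F$ for each $r$. Lemma~\ref{L:chi} therefore yields
\begin{equation}\label{Fbound}
|F^{(r)}(s)|\le C_re^{-s^2/C},\qquad|s|\le\pi\Lambda.
\end{equation}

Since $H(s)\to is$ locally uniformly, $F'/F\to i\xi-\frac\beta{2b}s+i\gamma s^2$. As $F(0)=1$, it follows that $F(s)\to\exp(i\xi s-\frac\beta{4b}s^2+\frac{i\gamma}3s^3)$. The first claim now follows from \eqref{inversion} and \eqref{Fbound} by dominated convergence.

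For the second claim, integrate \eqref{inversion} by parts $r$ times and apply \eqref{Fbound}. There are no boundary terms, because each $F^{(r)}(s)e^{-iu_ns}$ is a single-valued function of $e^{is/\Lambda}$.
\end{proof}

\section{Differential equations for correlation kernels}\label{S3}

In this section $\alpha$ is any real number and $\tau\in[0,1]$. The three-term recurrence, the differentiation rule and the differential equation of the Laguerre polynomials \cite[Sections 18.8, 18.9]{NIST} give
\begin{align}
zP_n&=(n+1)P_{n+1}+\tau(2n+\alpha+1)P_n+\tau^2(n+\alpha)P_{n-1},\label{rec}\\
zP_n'&=nP_n+\tau(n+\alpha)P_{n-1},\qquad zP_n''+(\alpha+1)P_n'=(n+\alpha)P_{n-1}.\notag
\end{align}
These identities are polynomial in $\alpha$ and $\tau$, so no parameter values are excluded. Inserting them into the definition of $\cD_\alpha$, we find that $\tau$ drops out:
\begin{equation}\label{tri}
\cD_\alpha P_n=(n+\alpha)P_{n-1}-(n+1)P_{n+1}.
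\end{equation}

\subsection{Differential equation of the complex ensemble}

\begin{proof}[Proof of Theorem~\ref{T1} (i)]
Let $\alpha=\nu$. By \eqref{rec} and \eqref{tri},
\[
\big[(1-\tau^2)\cD_\alpha+z\big]P_n=\tau^2(n+1)P_{n+1}+\tau(2n+\alpha+1)P_n+(n+\alpha)P_{n-1}.
\]
Expand $wP_n(w)$ by \eqref{rec} and subtract. This gives
\[
\big[(1-\tau^2)\cD_\alpha+z-w\big]a_nP_n(z)P_n(w)=B_{n+1}-B_n,
\]
where
\[
B_n:=\frac{n!}{\Gamma(n+\alpha)}\big[\tau^2P_n(z)P_{n-1}(w)-P_{n-1}(z)P_n(w)\big].
\]
The sum over $n<N$ is $B_N$, which is the asserted right-hand side.
\end{proof}

\subsection{Differential equation of the symplectic ensemble}

\begin{proof}[Proof of Theorem~\ref{T1} (ii)]
Let $\alpha=2\nu$ and $e_n:=(n+\alpha+1)d_{n+1}$. The functional equation of $\Gamma$ gives $e_{n+1}=(n+1)d_n$, and the duplication formula gives $d_ne_n=a_n$. So \eqref{tri} reads $\cD_\alpha(d_nP_n)=e_{n-1}P_{n-1}-e_{n+1}P_{n+1}$, and both of the following sums telescope:
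\[
\cD_\alpha\sum_{k=j}^{N-1}d_{2k+1}P_{2k+1}=e_{2j}P_{2j}-e_{2N}P_{2N},\qquad
\cD_\alpha\sum_{j=0}^kd_{2j}P_{2j}=-e_{2k+1}P_{2k+1}.
\]
Apply these to the two halves of $\kappa_N$ in \eqref{kernels}. The first half produces the even terms of $\cK_{2N}^{(\alpha)}$ and the second half the odd terms, so that
\begin{equation}\label{ODE}
\cD_\alpha\kappa_N(z,w)=\cK_{2N}^{(\alpha)}(z,w)-e_{2N}P_{2N}(z)\sum_{j<N}d_{2j}P_{2j}(w).
\end{equation}
This is the assertion, since $e_{2N}=2Nd_{2N-1}=2^{1/2-\nu}N!/\Gamma(N+\nu+\frac12)$.
\end{proof}

\section{Scaling limits at strong non-Hermiticity}\label{S4}

\subsection{Riemann sums}

The next proposition will also be used at the weak edge. Let $E:=\R$ in the bulk case and $E:=(-\infty,0)$ in the edge case, and put
\[
\Phi_z(u):=\sqrt2\int_{-\infty}^ug\big(\sqrt2(z-v)\big)\,dv.
\]

\begin{prop}\label{P:Riemann}
At strong non-Hermiticity and at the weak edge,
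\begin{align*}
\Sigma^{\rm c}(\xi,\eta)&\to\int_Eg(\xi-u)\overline{g(\eta-u)}\,du,\\
\Sigma^{\rm s}(\sqrt2z,\sqrt2w)&\to\frac14\int_EW(\Phi_w,\Phi_z)(u)\,du.
\end{align*}
\end{prop}

\begin{proof}
The points $u_n$ with $0\le n<M$ form a grid of mesh $1/\Lambda$ in $[-n_0/\Lambda,(1-\lambda)M/\Lambda)$, and this interval tends to $E$. By \eqref{stirling}, the weights $n_0^\alpha a_n$ and $n_0^{(\alpha+1)/2}d_n$ tend to $1$ when $u_n$ stays bounded. By \eqref{weights}, they are always at most $C(1+|u_n|)^C$, because $n<n_0/2$ implies $|u_n|\ge\sqrt M/C$.

Write the sums as integrals of step functions. By Proposition~\ref{P:LLT} with $r$ large, dominated convergence applies, and it gives the first limit. In $\Sigma^{\rm s}$, both variables $u_{2k+1}$ and $u_{2j}$ have mesh $2/\Lambda$. Hence
\[
\Sigma^{\rm s}(\xi,\eta)\to\frac14\int_E\int_{-\infty}^u\big[g(\xi-u)g(\eta-v)-g(\xi-v)g(\eta-u)\big]\,dv\,du.
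\]
Rescaling $u$ and $v$ by $\sqrt2$ gives the second limit.
\end{proof}

\subsection{Proof of Theorem~\ref{T2} (i)}

Let $\phi:=\arg\beta$, so that $b/\beta=e^{-i\phi}\cos\phi$. Write $\xi=e^{i\phi}\zeta$ and $\eta=e^{i\phi}\zeta'$. Insert \eqref{g} into Proposition~\ref{P:Riemann}, substitute $v=2u\cos\phi$, and use $2e^{i\phi}\cos\phi=1+e^{2i\phi}$. The result is
\[
\sqrt{2\pi}\,\Sigma^{\rm c}(\xi,\eta)\to e^{-\xi^2/2-\bar\eta^2/2}\,e^{\zeta\bar\zeta'}\,\frac1{\sqrt{2\pi}}\int_Ee^{-\frac12(v-\zeta-\bar\zeta')^2}\,dv.
\]
The normalised integral equals $1$ in the bulk and $\frac12\erfc((\zeta+\bar\zeta')/\sqrt2)$ at the edge. In Lemma~\ref{L:red}, the first exponential comes out of the determinant, and $\re\xi^2+2(\im\xi)^2=|\zeta|^2$. We thus obtain the asserted determinants, evaluated at the points $\zeta_j=e^{-i\phi}\xi_j$.

In the bulk, the $\zeta_j$ differ from the $z_j$ by a common rotation, which leaves $K_{\rm b}$ unchanged. At the edge, the outward normal of the curve $t\mapsto t^{-1}+2\tau+\tau^2t$ has the direction of $t_0^{-1}-\tau^2t_0=p\beta$. Hence $\mathbf n=e^{i\phi}p/|p|$ and $\zeta_j=z_j$. \qed

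\subsection{Proof of Theorem~\ref{T2} (ii)}

As $p$ is real, we have $\beta=b$, so $g(x)=e^{-x^2}/\sqrt\pi$ and $\Phi_z=f_z$. The edge case follows from \eqref{prekernel} and Proposition~\ref{P:Riemann}.

For real $z$ and $w$, the functions $f_z$ and $f_w$ are the distribution functions of independent Gaussian variables $U$ and $V$ with means $z$ and $w$ and variance $1/4$. Hence
\[
\int_\R W(f_w,f_z)\,du=\mathbb P(V<U)-\mathbb P(U<V)=\erf(z-w).
\]
The identity between the outer terms extends to all $z,w\in\C$ by analyticity. This proves the bulk case for $p>0$. For a bulk point $p<0$, we have $\xi_j=-\sqrt2z_j$. The factors $\bar\xi_j-\xi_j$ and the function $\erf$ then both change sign, and the limit in Lemma~\ref{L:red} is the same. \qed

\section{Scaling limits at weak non-Hermiticity}\label{S5}

In the first two subsections we are in the weak bulk. Thus $t_0=1$, $0<\rho<\frac12$, $\beta=b=O(1/M)$ and $\Lambda\to\ell$. For $t=e^{i\theta}$ with $|\theta|<\pi$, put $y=y(\theta):=2\tan(\theta/2)$. Then
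\[
h=\frac{iy}{1-i\beta y/2},\qquad n_0(h-iy)=\frac i4\Lambda^2yh,
\]
and \eqref{chi} becomes
\begin{equation}\label{amp}
\chi_\xi(e^{i\theta})=e^{in_0y}A_\xi(y),\qquad A_\xi(y):=(1-\rho h)^{\alpha+1}\exp\Big(\frac i4\Lambda^2yh+\Lambda\xi h\Big).
\end{equation}
Locally uniformly in $y\in\R$,
\begin{equation}\label{amplim}
A_\xi(y)\to(1-iy/2)^{\alpha+1}e^{-\ell^2y^2/4+i\ell\xi y}.
\end{equation}

Small degrees are negligible:
\begin{equation}\label{tail}
|\psi_n(\xi)|\le Ce^{-M/C}\qquad\text{for }n\le n_0/2.
\end{equation}
Indeed, the real M\"obius map $h$ sends the circle $|t|=\frac12$ to the circle with diameter $[h(-\frac12),h(\frac12)]\subset[-6,-\frac12]$. There $|\chi_\xi|\le Ce^{-n_0/2}$ by \eqref{chi}. Cauchy's estimate gives $|\psi_n|\le C2^ne^{-n_0/2}$, which implies \eqref{tail}.

\subsection{Proof of Theorem~\ref{T3} (i)}

We show that, for both $m=1$ and $m=2$,
\begin{equation}\label{bulkc}
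\Sigma^{\rm c}(\xi,\eta)\to\frac1{2\pi}\int_{\sqrt m\,J}e^{-s^2/2+is(\xi-\bar\eta)}\,ds.
\end{equation}
Let $\mu_N$ be the complex measure with mass $\psi_n(\xi)\overline{\psi_n(\eta)}$ at the point $n/n_0$, for each $n\ge0$. By Parseval's identity, for $r\in\R$,
\[
\int e^{irx}\,d\mu_N(x)=\frac1{2\pi}\int_{-\pi}^\pi\chi_\xi\big(e^{i(\theta+r/n_0)}\big)\overline{\chi_\eta(e^{i\theta})}\,d\theta.
\]
The integrand is bounded by \eqref{gauss}. In \eqref{amp}, the two phases combine to
\[
n_0\big[y(\theta+r/n_0)-y(\theta)\big]\to r\,y'(\theta)=r(1+y^2/4).
\]
By \eqref{amplim} and dominated convergence, the Fourier transform of $\mu_N$ therefore converges to that of $\mu$, the image of the measure
\[
\frac1{2\pi}(1+y^2/4)^\alpha\,e^{-\ell^2y^2/2+i\ell y(\xi-\bar\eta)}\,dy
\]
under the map $y\mapsto x=1+y^2/4$.

By polarisation, $\mu_N$ is a fixed linear combination of the four positive measures with masses $|\psi_n(\xi)+i^l\psi_n(\eta)|^2$, $0\le l\le3$. The same computation and L\'evy's continuity theorem show that each of these converges weakly to a finite measure without atoms. In particular, the total variation of $\mu_N$ is bounded. By \eqref{stirling}, \eqref{weights} and \eqref{tail},
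\[
\Sigma^{\rm c}(\xi,\eta)=\Lambda\int_{[1/2,\,1/\lambda)}x^{-\alpha}\,d\mu_N(x)+o(1)\ \to\ \ell\int_{[1/2,\,4/p)}x^{-\alpha}\,d\mu(x).
\]
The factor $x^{-\alpha}$ cancels $(1+y^2/4)^\alpha$. With $s=\ell y$, the condition $x<4/p$ becomes $s^2<mc^2(4-p)$. This proves \eqref{bulkc}.

For $m=1$ we have $\xi_j=z_j$. Since $J$ is symmetric, the kernel in Theorem~\ref{T3}~(i) equals
\[
e^{(z^2-|z|^2)/2}\,e^{(\bar w^2-|w|^2)/2}\,\frac1{\sqrt{2\pi}}\int_Je^{-s^2/2+is(z-\bar w)}\,ds.
\]
As $\re z^2-|z|^2=-2(\im z)^2$, the claim follows from \eqref{bulkc} and Lemma~\ref{L:red}. \qed

\subsection{Proof of Theorem~\ref{T3} (ii)}

We shall pass to the limit in \eqref{ODE}, for which two crude bounds suffice. Put
\[
T_k(\xi):=n_0^{(\alpha+1)/2}\sum_{j\le k}d_{2j}\psi_{2j}(\xi).
\]

\begin{lem}\label{L:crude}
Uniformly in $n\ge0$ and $k<N$, we have $\psi_n(\xi)=O(M^{-1/3})$ and $T_k(\xi)=O(\log M)$.
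\end{lem}

\begin{proof}
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St93}: if $\varphi$ is real and smooth with $\varphi'''\ge\Theta>0$ on a compact interval $I$, and $A\in C^1(I)$, then
\[
\Big|\int_Ie^{i\varphi}A\Big|\le C\,\Theta^{-1/3}\Big(\sup_I|A|+\int_I|A'|\Big)
\]
with an absolute constant $C$.

By \eqref{amp}, $\psi_n=\frac1{2\pi}\int_{-\pi}^\pi e^{i(n_0y-n\theta)}A_\xi(y)\,d\theta$. The range $|y|>M$ contributes $O(1/M)$, since $A_\xi$ is bounded. On $|y|\le M$ we have
\[
|y|/C\le|h|\le|y|,\qquad|dh/dy|\le1,\qquad|1-\rho h|^{-1}=|1-\rho+\rho t|\le1.
\]
There $|A_\xi|\le Ce^{-y^2/C}$ by \eqref{gauss}, and $|\partial_y\log A_\xi|\le C(1+|y|)$ by \eqref{amp}. So $A_\xi$ has bounded total variation on this range. Since $y'''(\theta)\ge\frac12$, van der Corput's lemma with $\Theta=n_0/2$ gives the first bound.

Next, $\chi_\xi$ is bounded on the unit circle and $|\sum_{j\le k}e^{-2ij\theta}|\le\min(N,1/|\sin\theta|)$. Hence $\sum_{j\le k}\psi_{2j}=O(\log M)$. The terms of $T_k$ with $2j<n_0/2$ are negligible by \eqref{weights} and \eqref{tail}. For the other terms, the weights $n_0^{(\alpha+1)/2}d_{2j}$ are bounded. They also decrease, as $d_{2j+2}/d_{2j}=(2j+1)/(2j+\alpha+2)<1$. Summation by parts gives the second bound.
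\end{proof}

By Lemma~\ref{L:crude}, \eqref{weights} and \eqref{tail},
\begin{equation}\label{apriori}
\begin{split}
\Sigma^{\rm s}(\xi,\eta)&=\sum_{k<N}n_0^{(\alpha+1)/2}d_{2k+1}\big[\psi_{2k+1}(\xi)T_k(\eta)-\psi_{2k+1}(\eta)T_k(\xi)\big]\\
&=O(M^{2/3}\log M).
\end{split}
\end{equation}
Since $\Sigma^{\rm s}$ is a polynomial in $\xi$, Cauchy's estimates give the same bound for its first two derivatives.

We now write \eqref{ODE} in the variable $\xi$. The first argument of $\kappa_N$ is $x=Mp(1+\eps\xi)=(1+\tau)^2(n_0+\Lambda\xi)$, and $G(x,1)$ is a constant multiple of $e^{x/(1+\tau)}$. Conjugation by this function turns $\cD_\alpha$, acting in $x$, into
\[
(1-\tau^2)\big(x\partial_x^2+(\alpha+1)\partial_x\big)+2x\partial_x+\alpha+1=\frac{2n_0}\Lambda\,\partial_\xi+\mathcal R,
\]
where the operator
\[
\mathcal R:=\Big(\frac12+\frac{\beta\xi}\Lambda\Big)\partial_\xi^2+\Big(2\xi+\frac{\beta(\alpha+1)}\Lambda\Big)\partial_\xi+\alpha+1
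\]
has locally bounded coefficients. Because $\overline{\psi_n(\bar\eta)}=\psi_n(\eta)$, equation \eqref{ODE} becomes
\[
2\,\partial_\xi\Sigma^{\rm s}(\xi,\eta)=\Sigma^{\rm c}(\xi,\bar\eta)-\frac\Lambda{n_0}\,\mathcal R\,\Sigma^{\rm s}(\xi,\eta)-\Lambda n_0^{(\alpha-1)/2}e_M\,\psi_M(\xi)\,T_{N-1}(\eta).
\]
By \eqref{stirling}, $n_0^{(\alpha-1)/2}e_M$ is bounded. The last two terms are therefore $O(M^{-1/3}\log M)$, by \eqref{apriori} and Lemma~\ref{L:crude}. Integrating from $\eta$ to $\xi$, and using $\Sigma^{\rm s}(\eta,\eta)=0$ and \eqref{bulkc}, we obtain
\[
\Sigma^{\rm s}(\xi,\eta)\to\frac1{4\pi}\int_{\sqrt2\,J}e^{-s^2/2}\sin\big(s(\xi-\eta)\big)\frac{ds}s.
\]
The claim follows from \eqref{prekernel} with the substitution $s=\sqrt2u$. \qed

\subsection{Proof of Theorem~\ref{T4}}

In the complex case, $\hat c=c$ and $\xi_j=z_j$. By Lemma~\ref{L:red} and Proposition~\ref{P:Riemann}, the limiting kernel is
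\[
\sqrt{2\pi}\,e^{-(\im z)^2-(\im w)^2}\int_{-\infty}^0g(z-u)\,g(\bar w-u)\,du.
\]
By \eqref{g}, this is the kernel in (i).

In the symplectic case, $\hat c=\tilde c$, and \eqref{g} gives $f_{z,\tilde c}=\Phi_z-\Phi_z(0)$. Since $\Phi_z(-\infty)=0$, subtracting these constants changes $\int_{-\infty}^0W(\Phi_w,\Phi_z)\,du$ by $\Phi_z(0)\Phi_w(0)-\Phi_w(0)\Phi_z(0)=0$. Thus (ii) follows from \eqref{prekernel} and Proposition~\ref{P:Riemann}. \qed

\end{document}
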